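# Units of strictly $\mathbb A^1$-invariant rings and operations on Milnor–Witt K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all operations, additive or not, from Milnor–Witt K-theory to an arbitrary strictly $\mathbb A^1$-invariant sheaf, over any field. We also classify operations on $B\otimes \underline K^{MW}_n$ for an arbitrary abelian sheaf $B$, provided $[-1]^n=0$. Both results follow from a structural theorem: the units of a strictly $\mathbb A^1$-invariant sheaf of rings form a strongly $\mathbb A^1$-invariant sheaf.

## 1. Introduction

Let $k$ be a perfect field of any characteristic. Sheaves are Nisnevich sheaves on smooth separated $k$-schemes of finite type. A sheaf of groups is *strongly $\mathbb A^1$-invariant* if its $H^0$ and $H^1$ are $\mathbb A^1$-invariant. An abelian sheaf is *strictly $\mathbb A^1$-invariant* if all its $H^i$ are.

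The strictly invariant sheaves form a tensor category $\mathcal A$, whose inclusion into abelian sheaves has a left adjoint $L$. Tensor products and symmetric powers are always formed in $\mathcal A$. An *operation* $A\to M$ is a morphism of sheaves of sets, and $\operatorname{Op}(A,M)$ is the group of operations.

Write $K_n=\underline K^{MW}_n$, $\rho=[-1]$, $\epsilon=-\langle-1\rangle$ and $h=1-\epsilon$. Let $\delta_n$ be $1$ for odd $n$ and $0$ for even $n$. For $M\in\mathcal A$ and $j\ge1$, the $j$-th contraction satisfies $M_{-j}(k)=\operatorname{Hom}(K_j,M)$. We write $x\cdot c$ for $c(x)$, and for homogeneous $\alpha\in K_*(k)$ we define $\alpha c$ by $x\cdot\alpha c=x\alpha\cdot c$. A left subscript $\alpha$ denotes the kernel of $\alpha$.

### Known results

Vial [Vi] described the uniformly bounded operations from Milnor K-theory to cycle modules with a ring structure. Garrel [Ga] determined the Witt and mod 2 cohomological invariants of $I^n$ in characteristic not 2.

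The most general result I know is due to Wittich [Wi]. For $\operatorname{char}k\ne2$, $n\ge1$, and an $\mathbb N$-graded homotopy module $M_*$ with a ring structure, he proves
$$\operatorname{Op}(K_n,M_*)\cong M_*(k)^2\times\prod_{l\ge2}{}_{\delta_nh}M_*(k).$$
He also treats the targets $I^m$ and $K_m$, and the published version allows all integers $n$. Detailed comparisons below are with the arXiv version only.

Strict $\mathbb A^1$-invariance of the units of the Grothendieck–Witt sheaf is due to Wendt [We] and Bachmann [Ba1].

### New results

**Theorem A.** *Let $n\ge1$. Put $S_0=\mathbb Z$, $S_1=K_n$, and $S_l=K_{nl}/\delta_nh$ for $l\ge2$. There are explicit operations $\sigma_l:K_n\to S_l$, almost all of which vanish on any given section, such that for every $M\in\mathcal A$ the map*
$$M(k)\times M_{-n}(k)\times\prod_{l\ge2}{}_{\delta_nh}M_{-nl}(k)\longrightarrow\operatorname{Op}(K_n,M),\qquad(c_l)\longmapsto\sum_l\sigma_l\cdot c_l,$$
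*is an isomorphism. Equivalently, the free strictly $\mathbb A^1$-invariant sheaf on the sheaf of sets $K_n$ is $\bigoplus_lS_l$.*

Taking $M=\bigoplus_{m\ge d}M_m$ recovers Wittich's theorem with its filtration. Theorem A needs no grading, filtration or ring structure on the target, and no restriction on the characteristic. The target need not belong to a homotopy module, so it may be any unstable homotopy sheaf $\pi_i^{\mathbb A^1}(X)$ with $i\ge2$. Perfectness of $k$ is removed in Remark 6.1.

The next theorem generalizes the source.

**Theorem B.** *Let $M\in\mathcal A$.*

*(a) For every abelian sheaf $A$, every operation $A\to M$ factors uniquely through $A\to LA$.*

*(b) Let $A=B\otimes K_n$ with $n\ge1$, and assume one of the following:*

- *(i) $\rho^n=0$ in $K_n(k)$, and $B$ is any abelian sheaf;*
- *(ii) $k$ is not formally real, and $B=\mathbb Z[Y]$ for a sheaf of sets $Y$.*

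*There is a unique homomorphism $\gamma=\sum_l\gamma_l:A\to\operatorname{Sym}(A)^\times$ such that*
$$\gamma(b\otimes[a_1,\dots,a_n])=1+b\otimes[a_1,\dots,a_n]$$
*for all sections $b$ of $B$ in case (i), or of $Y$ in case (ii). The map*
$$\prod_{l\ge0}\operatorname{Hom}(\operatorname{Sym}^lA,M)\longrightarrow\operatorname{Op}(A,M),\qquad(c_l)\longmapsto\sum_l c_l\circ\gamma_l,$$
*is an isomorphism.*

The condition $\rho^n=0$ holds for all $n\ge1$ in characteristic 2. It holds for $n\ge2$ if $\operatorname{char}k>0$ or $\sqrt{-1}\in k$, and for large $n$ whenever $k$ is not formally real. It cannot be dropped from (i); see Remark 4.2.

The main ingredient is the following result, which to my knowledge is new in this generality.

**Theorem C.** *Let $R$ be a sheaf of associative unital rings whose additive sheaf lies in $\mathcal A$. Then $R^\times$ is strongly $\mathbb A^1$-invariant. If $R$ is commutative, then $R^\times\in\mathcal A$.*

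In particular, the automorphism sheaf of every $M\in\mathcal A$ is strongly $\mathbb A^1$-invariant.

Theorem D in §6 gives all operations on $I^n$, $K_n^M$, $K_n^M/\ell$, $GW$ and $W$, again with arbitrary targets. It also corrects two rows of Table 1 in the arXiv version of [Wi].

## 2. Quoted results and conventions

We use the following foundational results of Morel.

**(F1)** [Mo2, §6; Mo3, §6.2]. A complex of sheaves is $\mathbb A^1$-local if and only if its cohomology sheaves lie in $\mathcal A$. The subcategory $\mathcal A$ is reflective and is closed under kernels and colimits of abelian sheaves.

Consequently $\underline{\operatorname{Hom}}(B,M)=\mathcal H^0R\underline{\operatorname{Hom}}(B,M)$ lies in $\mathcal A$ whenever $M$ does. So $A\otimes B=L(A\otimes_{\rm Nis}B)$ is a closed symmetric monoidal structure on $\mathcal A$, and $L$ is symmetric monoidal. Rings in $\mathcal A$ are the sheaves of rings whose additive sheaf lies in $\mathcal A$.

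**(F2)** [Mo2, Lemma 6.4.4]. If $M\in\mathcal A$ and $V$ is a dense open subscheme of a smooth scheme $X$, then $M(X)\to M(V)$ is injective. It is bijective if $X\setminus V$ has codimension at least 2.

**(F3)** [Mo3, Theorem 5.46], see also [Ba2]. A strongly $\mathbb A^1$-invariant abelian sheaf lies in $\mathcal A$.

**(F4)** [Mo3, Theorem 3.37]. For $n\ge1$, the symbol map $\mathbb G_m^{\wedge n}\to K_n$ is the universal pointed map to an object of $\mathcal A$.

Hence $M_{-n}=\underline{\operatorname{Hom}}(K_n,M)$, and multiplication gives $K_m\otimes K_n\cong K_{m+n}$ for $m,n\ge1$.

**(F5)** [Mo3, Chapter 3]. Multiplication identifies $(K_m)_{-j}$ with $K_{m-j}$. The elements $\eta$ and $\epsilon$ are central, $\epsilon^2=1$, $\eta h=0$, and
$$[ab]=[a]+[b]+\eta[a][b],\quad[a][b]=\epsilon[b][a],\quad[a][a]=[a]\rho,\quad[a^\ell]=\ell_\epsilon[a].$$
Here $\ell\ge1$ and $\ell_\epsilon=\sum_{i=0}^{\ell-1}\langle(-1)^i\rangle$, so $2_\epsilon=h$.

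In particular $h\rho=[1]=0$. Thus $\epsilon\rho=\rho$, and $\rho$ is central. For a symbol $[\underline a]=[a_1]\cdots[a_n]$ it follows that
$$[\underline a][\underline a]=[\underline a]\rho^n.\tag{2.1}$$

**(F6)** [Mo1], and [Ca] in characteristic 2. We have $K_0=GW$ and $K_m=W$ for $m<0$. Moreover $K_m/h\cong I^m$, with $\eta$ corresponding to the inclusions $I^{m+1}\subset I^m$. Here $I^m=W$ for $m\le0$.

We can now justify the assertions about $\rho$ in the introduction. In characteristic 2, $\rho=[1]=0$. If $i^2=-1$, then $\rho^2=\rho h[i]=0$. In odd characteristic $p$, we have $\rho^2=0$ because $K_2(\mathbb F_p)=0$. If $k$ is not formally real, then $2^N=0$ in $W(k)$ for some $N$ [La]. By (F6), $\rho^N\in hK_N(k)$, so $\rho^{N+1}=0$.

As usual, we evaluate sheaves, torsors and cohomology by continuity on *essentially smooth* schemes, that is, cofiltered limits of smooth schemes along affine étale maps.

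Suppose $V$ is affine and essentially smooth, $Z$ is a principal closed subscheme, and $V'$ is the henselization of $V$ along $Z$. The square formed by $V'\setminus Z$, $V'$, $V\setminus Z$ and $V$ is a limit of elementary Nisnevich squares. It therefore gives a Mayer–Vietoris sequence, and torsors and their sections can be glued along it.

## 3. Proof of Theorem C

### 3.1. Specialization

Let $T$ be affine and essentially smooth. Let $T^h$ be the henselization of $T\times\mathbb A^1$ along $T=T\times0$. Write $\pi$ for the coordinate on $\mathbb A^1$, and put $T^\circ=T^h\setminus T$. These constructions are functorial in $T$.

For $f\in M(T^h\times\mathbb G_m)$, let $\bar f\in M(T\times\mathbb G_m)$ be its restriction. Let $f(\pi)\in M(T^\circ)$ be its pullback along $(\mathrm{incl},\pi)$. The following lemma is a form of deformation to the normal cone.

**Lemma 3.1.** *For $M\in\mathcal A$ there is a homomorphism $\operatorname{sp}:M(T^\circ)\to M(T\times\mathbb G_m)$, natural in $T$, with the following properties.*

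*(a) The group $M(T^h)$ injects into $M(T^\circ)$. On this subgroup, $\operatorname{sp}$ is restriction to $M(T)$. The induced map*
$$M(T^\circ)/M(T^h)\to M(T\times\mathbb G_m)/M(T)$$
*is an isomorphism.*

*(b) Every element of $M(T^\circ)$ has the form $f(\pi)$, and $\operatorname{sp}(f(\pi))=\bar f$ for every $f$.*

*Proof.* The map $H^1(T\times\mathbb A^1,M)\to H^1(T\times\mathbb G_m,M)$ is injective, since its composite with restriction to $\pi=1$ is bijective. Mayer–Vietoris therefore gives an exact sequence
$$0\to M(T)\to M(T^h)\oplus M(T\times\mathbb G_m)\to M(T^\circ)\to0.$$
For $m\in M(T^h)$ and $m'\in M(T\times\mathbb G_m)$, define $\operatorname{sp}(m+m')=m|_T+m'$. Naturality, (a), and the first assertion of (b) follow.

Put $T'=T\times\mathbb A^1$, with new coordinate $y$. The map $(y,\pi)\mapsto y\pi$ induces a map of henselizations $\mu:T'^h\to T^h$. At $y=1$ it is the identity. At $y=0$ it is the composite $T^h\to T\to T^h$.

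Let $\Phi=(\mu,\pi):T'^\circ\to T^h\times\mathbb G_m$. By naturality, the element
$$\operatorname{sp}(\Phi^*f)\in M(T\times\mathbb A^1\times\mathbb G_m)$$
restricts to $\operatorname{sp}(f(\pi))$ at $y=1$ and to $\bar f$ at $y=0$. These agree by $\mathbb A^1$-invariance. ∎

For the rest of this section, $R$ is a ring in $\mathcal A$ and $G=R^\times$. The sheaf $G$ is $\mathbb A^1$-invariant. It has the properties in (F2), as one sees by applying them to $g$ and $g^{-1}$. The same properties then hold for every $G$-torsor, by passing to a trivializing cover.

By Lemma 3.1(b), $\operatorname{sp}$ is a ring homomorphism for $M=R$. Applying part (a) to $g$ and $g^{-1}$ gives, for $g\in G(T^\circ)$,
$$g\in G(T^h)\iff\operatorname{sp}(g)\in G(T).\tag{3.1}$$

Let $\mathcal O$ be the henselian local ring at a codimension one point of a smooth scheme. Denote its fraction field by $Q$, its residue field by $\kappa$, and a uniformizer by $\pi$. Since $\kappa/k$ is separably generated, Hensel's lemma gives a $k$-algebra section $\kappa\to\mathcal O$. This identifies $\operatorname{Spec}\mathcal O$ with $(\operatorname{Spec}\kappa)^h$. We obtain ring homomorphisms
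$$\operatorname{sp}_\pi:R(Q)\to R(\mathbb G_{m,\kappa}),\qquad s_\pi:R(Q)\to R(\kappa),\quad s_\pi(r)=\operatorname{sp}_\pi(r)(1).$$
By Lemma 3.1(b), they do not depend on the section.

Suppose $\mathcal O\to\mathcal O'$ is a local $k$-homomorphism of such rings, with $\pi=w\pi'^e$ for some unit $w$ of residue $1$. Then
$$s_{\pi'}(r_{Q'})=s_\pi(r)_{\kappa'}.\tag{3.2}$$
Indeed, if $r=f(\pi)$, then $r_{Q'}=f'(\pi')$ with $f'(z)=f(wz^e)$, and $\bar f'(1)=\bar f(1)$.

### 3.2. The affine line over a field

Let $F/k$ be a finitely generated field extension. For a closed point $x\in\mathbb A^1_F$, let $\mathcal O_x$ be its henselian local ring and $Q_x$ the fraction field. Put $U=\mathbb A^1_F\setminus x$.

For a finite étale $F$-algebra $D$ we have $R(\mathbb A^1_D)=R(D)$ and $H^1(\mathbb A^1_D,R)=0$. Mayer–Vietoris gives an isomorphism, natural in $D$,
$$R(U_D)/R(D)\cong R(Q_x\otimes_FD)/R(\mathcal O_x\otimes_FD).\tag{3.3}$$

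**Proposition 3.2.** *For all $F$ and $x$ we have $G(Q_x)=G(\mathcal O_x)\,G(U)$. Every $G$-torsor on $\mathbb A^1_F$ is trivial.*

*Proof.* We use right torsors, and begin with an observation.

$(*)$ *If the factorization holds at every point of a finite closed set $Z$, then every torsor trivial outside $Z$ is trivial.*

Indeed, let $\xi$ be a section outside $Z$, and let $x\in Z$. Choose a section $\beta$ over $\mathcal O_x$. Over $Q_x$, write $\xi=\beta g_1g_2$ with $g_1\in G(\mathcal O_x)$ and $g_2\in G(\mathbb A^1_F\setminus x)$. Then $\xi g_2^{-1}$ extends over $x$. Repeating this removes all points of $Z$.

Nisnevich torsors are generically trivial, so it suffices to prove the factorization. We induct on the separable degree $d$ of $\kappa(x)/F$, for all $F$ simultaneously.

**The case $d=1$.** Here $E=\kappa(x)=F(\alpha)$ is purely inseparable over $F$. The minimal polynomial of $\alpha$ is $\pi=t^q-a$, where $q=1$ is allowed. Let $s_\infty:R(U)\to R(F)$ be specialization at infinity for the uniformizer $1/t$.

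Over $E$, the coordinate $z=t-\alpha$ identifies $U_E$ with $\mathbb G_{m,E}$. We have $\pi=z^q$ and $1/t=(z/t)z^{-1}$, where $z/t$ has value $1$ at infinity. Applying (3.2) at both points gives
$$s_\pi(r)=r_E|_{z=1}=s_\infty(r)_E\qquad(r\in R(U)).$$
We thus have a ring homomorphism
$$(s_\infty,\operatorname{sp}_\pi):R(U)\longrightarrow R(F)\times_{R(E)}R(\mathbb G_{m,E}),\tag{3.4}$$
where the second factor maps to $R(E)$ by evaluation at $1$.

This homomorphism is the identity on the subgroup $R(F)$ of constants. Modulo that subgroup, it is the composite
$$R(U)/R(F)\to R(Q_x)/R(\mathcal O_x)\to R(\mathbb G_{m,E})/R(E).$$
Both arrows are bijective, by (3.3) and Lemma 3.1(a). So (3.4) is a ring isomorphism.

Given $g\in G(Q_x)$, put $\zeta=\operatorname{sp}_\pi(g)$. The unit $(1,\zeta(1)^{-1}\zeta)$ of the fibre product corresponds to some $v\in G(U)$. Then $\operatorname{sp}_\pi(gv^{-1})=\zeta(1)$ is constant. By (3.1), $gv^{-1}\in G(\mathcal O_x)$.

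**The case $d>1$.** Now $0\in U$. Let $E$ be the separable closure of $F$ in $\kappa(x)$. By Hensel's lemma, $\mathcal O_x$ is an $E$-algebra. For a finite étale $F$-algebra $D$, put
$$N(D)=\ker\bigl(0^*:R(U_D)\to R(D)\bigr)\cong R(U_D)/R(D).$$

We have $\mathcal O_x\otimes_FD=\mathcal O_x\otimes_E(E\otimes_FD)$, and similarly for $Q_x$. By (3.3), the functor $N$ therefore factors through the functor $D\mapsto E\otimes_FD$ to finite étale $E$-algebras. The latter sends $F\to E\rightrightarrows E\otimes_FE$ to a split equalizer, with splittings given by multiplying the first two tensor factors. Every functor preserves split equalizers, so
$$N(F)\to N(E)\rightrightarrows N(E\otimes_FE)\tag{3.5}$$
is an equalizer.

Let $g\in G(Q_x)$. Glue a torsor $P$ on $\mathbb A^1_F$ with sections $\xi$ over $U$ and $\beta$ over $\mathcal O_x$, such that $\xi=\beta g$ over $Q_x$.

The separable degrees over $E$ of the points above $x$ sum to $d$, and one of them is $1$. All are therefore less than $d$. By induction and $(*)$, the torsor $P_E$ is trivial. Choose a global section $\theta$ of $P_E$ with $\theta(0)=\xi(0)$. Write $\xi=\theta v$, where $v\in G(U_E)$ and $v(0)=1$.

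The two pullbacks of $\theta$ to $\mathbb A^1_{E\otimes_FE}$ agree at $0$. They agree everywhere because $G$ is $\mathbb A^1$-invariant. Hence the two pullbacks of $v$ agree. By (3.5), applied to $v-1$ and $v^{-1}-1$, both $v$ and $v^{-1}$ descend to elements of $R(U)$ with value $1$ at $0$. These elements are mutually inverse because $N(F)\to N(E)$ is injective. So $v$ descends to $v_0\in G(U)$.

Finally, pull $\theta$ back along $\operatorname{Spec}\mathcal O_x\to\mathbb A^1_E$. It becomes $\beta w$ for some $w\in G(\mathcal O_x)$. Over $Q_x$ we obtain $\beta g=\xi=\beta wv_0$. Thus $g=wv_0$. ∎

### 3.3. An arbitrary smooth base

**Proposition 3.3.** *Let $X$ be smooth and let $P$ be a $G$-torsor on $\mathbb A^1_X$. Every section $\xi_0$ of $P$ over $X\times0$ extends uniquely to $\mathbb A^1_X$.*

*Proof.* Uniqueness follows from $\mathbb A^1$-invariance of $G$. We may assume $X$ is connected. Proposition 3.2 gives a section $\xi$ over $\mathbb A^1_{k(X)}$ with $\xi(0)=\xi_0$.

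By gluing and (F2), it suffices to extend $\xi$ over the henselian local ring at each remaining codimension one point. Such a point is the generic point of $C=\mathbb A^1_\kappa$, where $\kappa=\kappa(x)$ for a codimension one point $x\in X$.

Let $\mathcal O=\mathcal O^h_{X,x}$, with fraction field $Q$, and identify $\operatorname{Spec}\mathcal O$ with $(\operatorname{Spec}\kappa)^h$. By Proposition 3.2, choose a section $\bar\beta$ of $P|_C$.

Let $T$ be an affine essentially smooth $k$-scheme with a map to $C$. The maps $T^h\to\operatorname{Spec}\mathcal O$ and $T^h\to T\to\mathbb A^1_k$ define a map $T^h\to\mathbb A^1_{\mathcal O}$, natural in $T$. It extends $T\to C$ and sends $T^\circ$ into $\mathbb A^1_Q$.

Call $T$ *small* if $P(T^h)$ is nonempty. In that case, since $T^h$ retracts onto $T$, we can choose $\beta\in P(T^h)$ with $\beta|_T=\bar\beta|_T$. Write $\xi=\beta g$ over $T^\circ$, and put
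$$\zeta_T=\operatorname{sp}(g)\in G(T\times\mathbb G_m).$$
Two choices of $\beta$ differ by an element of $G(T^h)$ whose specialization is $1$. Hence $\zeta_T$ is independent of the choice and natural in $T$. By (3.1), $\xi$ extends over $T^h$ if and only if $\zeta_T\in G(T)$.

Choose an affine Nisnevich cover $V\to\mathbb A^1_{\mathcal O}$ trivializing $P$, and let $T_0\to C$ be its special fibre. The pair $(T_0^h,T_0)$ is henselian and $V\to\mathbb A^1_{\mathcal O}$ is étale. So $T_0^h\to\mathbb A^1_{\mathcal O}$ lifts to $V$. Thus $T_0$ is small, as is every $T$ mapping to $T_0$ over $C$.

By naturality for the two projections of $T_0\times_CT_0$, the element $\zeta_{T_0}$ descends to
$$\zeta\in G(C\times\mathbb G_m)=G(\mathbb G_{m,\kappa}).$$
Every point $T$ of $C$ lifts to $T_0$, so $\zeta_T$ is the pullback of $\zeta$ for such $T$.

For $T=\{0\}$, the section $\xi_0$ extends $\xi$ over $T^h$. Hence $\zeta\in G(\kappa)$. Now take $T$ to be the generic point of $C$. Then $\zeta_T\in G(T)$, so $\xi$ extends over $T^h$. This is the spectrum of the required henselian local ring. ∎

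*Proof of Theorem C.* Let $P$ be a torsor on $\mathbb A^1_X$, and let $P_0$ be its restriction to $X\times0$. Proposition 3.3, applied to étale $X$-schemes, shows that restriction $\mathrm{pr}_*P\to P_0$ is an equivariant isomorphism. Its inverse induces a morphism of torsors $\mathrm{pr}^*P_0\to P$, which is necessarily an isomorphism.

Thus $H^1(X,G)\to H^1(\mathbb A^1_X,G)$ is surjective. It is injective because of the zero section. The last assertion of the theorem follows from (F3). ∎

## 4. Group rings and the proof of Theorem B

For an abelian sheaf $A$, put $H(A)=L(\mathbb Z[A])$. By (F1), this is a commutative ring in $\mathcal A$. It has two universal properties:
$$\operatorname{Hom}(H(A),M)=\operatorname{Op}(A,M),\qquad\operatorname{Hom}_{\rm ring}(H(A),R)=\operatorname{Hom}(A,R^\times).\tag{4.1}$$
Here $M\in\mathcal A$, and $R$ is a commutative ring in $\mathcal A$. We compute $H(A)$ from the second property and read off the operations from the first.

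*Proof of Theorem B(a).* Theorem C gives $\operatorname{Hom}(LA,R^\times)=\operatorname{Hom}(A,R^\times)$. By Yoneda's lemma, $H(A)\to H(LA)$ is an isomorphism. Now use the first identity in (4.1). ∎

**Proposition 4.1.** *Let $B$ be an abelian sheaf, $n\ge1$, and $R$ a commutative ring in $\mathcal A$. Then*
$$\operatorname{Hom}_{\rm ring}(H(B\otimes K_n),R)=\operatorname{Hom}\bigl(B,(R^\times)_{-n}\bigr).$$
*The rule $r\mapsto f_r$, with $f_r(\underline a)=1+r([\underline a])$, identifies $(R^\times)_{-n}$ with the sheaf*
$$\{r\in R_{-n}:1+r(\rho^n)\in R^\times\},$$
*equipped with the group law*
$$r*r'=r+r'+r'(\rho^n)\,r.$$

*Proof.* The first assertion follows from (4.1) and (F4), since $R^\times\in\mathcal A$.

It suffices to check the second on sections over $k$: for sections over $X$, replace $R$ by the ring $R(X\times-)$, which also lies in $\mathcal A$. By (F4), the rule $r\mapsto f_r$ is a bijection from homomorphisms $K_n\to R$ to pointed maps $\mathbb G_m^{\wedge n}\to(R,1)$.

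The bilinear map $(x,y)\mapsto r(x)r'(y)$ factors through $K_n\otimes K_n=K_{2n}$. So (2.1) gives
$$r([\underline a])\,r'([\underline a])=r([\underline a])\,r'(\rho^n).$$
Hence $f_rf_{r'}=f_{r*r'}$.

If $f_r$ is invertible, then so is its value $1+r(\rho^n)$ at $(-1,\dots,-1)$. Conversely, if this value is invertible, then $r'=-(1+r(\rho^n))^{-1}r$ satisfies $r'*r=0$. ∎

*Proof of Theorem B(b).* In case (i), Proposition 4.1 identifies the groups $(R^\times)_{-n}$ and $R_{-n}$.

In case (ii), $\rho$ is nilpotent. The element $r(\rho^n)^N$ is the image of $\rho^{nN}$ under the map $K_{nN}=K_n^{\otimes N}\to R$ induced by $r$. So $r(\rho^n)$ is nilpotent. Proposition 4.1 then identifies $(R^\times)_{-n}$ and $R_{-n}$ as sheaves of sets, which suffices because $B$ is free on $Y$.

In both cases we obtain bijections, natural in $R$,
$$\operatorname{Hom}_{\rm ring}(H(A),R)\cong\operatorname{Hom}(B,R_{-n})=\operatorname{Hom}(A,R)=\operatorname{Hom}_{\rm ring}(\operatorname{Sym}A,R).$$
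Thus $H(A)\cong\operatorname{Sym}A$. The universal homomorphism $A\to H(A)^\times$ becomes a homomorphism $\gamma$ with the stated values. These values determine $\gamma$ by (F4), since $\operatorname{Sym}(A)^\times\in\mathcal A$. The classification of operations follows from (4.1). ∎

For example, suppose $k$ is not formally real and $Y$ is a smooth variety. Then
$$\operatorname{Op}(\mathbb Z[Y]\otimes K_n,M)\cong\prod_{l\ge0}\{c\in M_{-nl}(Y^l):g^*c=\epsilon^nc\text{ for every transposition }g\text{ of the factors}\}.$$

**Remark 4.2.** Suppose a homomorphism $\gamma$ as in case (i) exists for $B=\mathbb Z^2$, with basis $b_1,b_2$. Evaluating on $(b_1+b_2)\otimes[\underline a]$ shows that $[\underline a][\underline a]$ vanishes in the mixed summand $K_{2n}$ of $\operatorname{Sym}^2(K_n\oplus K_n)$. By (2.1) and (F4), multiplication by $\rho^n$ is zero on $K_n$. By (F5), $\rho^n=0$. So the hypothesis in (i) is necessary.

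## 5. Proof of Theorem A

An adjacent transposition acts on $K_n^{\otimes l}=K_{nl}$ by $\epsilon^{n^2}=\epsilon^n$. Since $1-\epsilon^n=\delta_nh$, we have $\operatorname{Sym}^lK_n=S_l$. Using a variable $t$ to record the degree, put
$$S=\operatorname{Sym}K_n=\bigoplus_{l\ge0}S_lt^l,\qquad u=1+\rho^nt.$$
The ring $S[u^{-1}]$ lies in $\mathcal A$, being a filtered colimit of copies of $S$.

Apply Proposition 4.1 with $B=\mathbb Z$. Ring maps $H(K_n)\to R$ correspond to homomorphisms $r:K_n\to R$ for which $1+r(\rho^n)$ is a unit. Therefore
$$H(K_n)\cong S[u^{-1}].\tag{5.1}$$
The universal operation is the homomorphism $\Lambda:K_n\to S[u^{-1}]^\times$ with $\Lambda([\underline a])=1+[\underline a]t$.

**Lemma 5.1.** *For each $i\in\{0,1\}$, the maps $x\mapsto xt^lu^{-\lfloor(l+i)/2\rfloor}$ give an isomorphism of abelian sheaves $\bigoplus_lS_l\to S[u^{-1}]$.*

*Proof.* Multiplication by $u$ is injective on $S$, because $u$ has constant term $1$. Fix $m\ge0$ and put $N=2m+1-i$. For $l\le N$ and $x\in S_l$, consider
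$$xt^lu^{m-\lfloor(l+i)/2\rfloor}.$$
The exponent of $u$ is nonnegative, so this is $xt^l$ plus terms of higher degree. Its degree is at most $l+m-\lfloor(l+i)/2\rfloor$. This bound is nondecreasing in $l$ and equals $N$ at $l=N$.

These expressions therefore define a unitriangular automorphism of $S_{\le N}$. So the map in the lemma takes $\bigoplus_{l\le N}S_l$ isomorphically onto $u^{-m}S_{\le N}$.

Every section of $S[u^{-1}]$ has the form $yu^{-j}$ with $y\in S_{\le d}$. For $m\ge\max(j,d)$, it equals $u^{-m}(yu^{m-j})$ and lies in $u^{-m}S_{\le N}$. Letting $m$ grow proves the lemma. ∎

Put $e_l=t^lu^{-\lfloor l/2\rfloor}$. By Lemma 5.1 with $i=0$, there is a unique expansion
$$\Lambda(x)=\sum_l\sigma_l(x)e_l,\qquad\sigma_l(x)\in S_l,$$
which is finite for each section $x$. By (4.1) and (5.1),
$$\operatorname{Op}(K_n,M)=\prod_l\operatorname{Hom}(S_l,M),$$
with $(c_l)$ corresponding to $\sum_l\sigma_l\cdot c_l$. By (F4), the factors are those stated in Theorem A. ∎

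**The explicit formula.** Expand $\Lambda=\sum_l\lambda_lt^l$ in $\prod_lS_lt^l$. On a sum of symbols, $\lambda_l$ is the $l$-th elementary symmetric function of those symbols. We have $\sigma_0=1$.

For $j<l$, the expression $u^{\lfloor(l-1)/2\rfloor}e_j$ is a polynomial of degree less than $l$. For $j\ge l$, it begins with $t^j$. Taking the coefficient of $t^l$ in $u^{\lfloor(l-1)/2\rfloor}\Lambda$ gives
$$\sigma_l=\sum_{j=0}^{\lfloor(l-1)/2\rfloor}\binom{\lfloor(l-1)/2\rfloor}{j}\rho^{nj}\lambda_{l-j}\qquad(l\ge1).$$
After reindexing, this is the first expression for $\sigma_l^n$ in [Wi, §8]. These combinations of divided powers originate in Garrel's work [Ga].

## 6. Quotients and nonpositive degrees

Write $K_n^M=K_n/\eta K_{n+1}$ for the Milnor K-theory sheaf.

**Theorem D.** *Let $M\in\mathcal A$, let $n,\ell\ge1$, and let $\varphi=\sum_l\sigma_l\cdot c_l$ be an operation $K_n\to M$.*

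*(a) The operation $\varphi$ factors through $K_n/\ell_\epsilon$ if and only if $\ell_\epsilon c_j=0$ for all $j\ge1$. In particular,*
$$\operatorname{Op}(I^n,M)\cong M(k)\times\prod_{l\ge1}{}_hM_{-nl}(k).$$

*(b) It factors through $K_n^M$ if and only if*
$$\eta c_j=\rho^{n-1}\bigl(c_{j+1}+\delta_j\rho^nc_{j+2}\bigr)\qquad\text{for all }j\ge1.$$
*It factors through $K_n^M/\ell$ if and only if the condition in (a) also holds.*

*(c) We have $\operatorname{Op}(K_0,M)\cong\operatorname{Op}(I,M)^{\mathbb Z}$, and $\operatorname{Op}(K_m,M)\cong\operatorname{Op}(I,M)^2$ for $m<0$.*

*(d) If $n\ge2$ and $m\in\mathbb Z$, every operation $K_n^M\to I^m$ is constant, and*
$$\operatorname{Op}(K_n^M,K_m)\cong K_m(k)\oplus hK_{m-n}(k)\oplus\bigoplus_{2\le l\le m/n}{}_{\delta_nh}\bigl(hK_{m-nl}(k)\bigr).$$

*Proof.* Put $H=S[u^{-1}]$. Let $\alpha:K_d\to K_n$ be a homomorphism with $d\ge1$. By Theorem C and (F4), a homomorphism $K_d\to R^\times$ is trivial if it is trivial on symbols. So, by (4.1), the ring $H(\operatorname{coker}\alpha)$ is the universal quotient of $H$ in $\mathcal A$ in which $\Lambda(\alpha[\underline a])=1$ for all symbols.

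(a) We have
$$\Lambda(\ell_\epsilon[\underline a])=\Lambda([a_1^\ell,a_2,\dots,a_n])=1+[\underline a]\ell_\epsilon t.$$
By (F4), the ideal of relations is the image of
$$K_n\otimes H\to H,\qquad x\otimes y\mapsto x\ell_\epsilon ty.$$
Decompose the source copy of $H$ using Lemma 5.1 with $i=1$. Since $t\cdot t^lu^{-\lfloor(l+1)/2\rfloor}=e_{l+1}$, the image is $\bigoplus_{j\ge1}\ell_\epsilon S_je_j$. The functional $(c_l)$ kills this ideal exactly under the stated condition. For $I^n$, take $\ell=2$ and use (F6).

(b) Let $\underline w$ be a tuple of $n-1$ units. The relation $\Lambda(\eta[a,b,\underline w])=1$ reads
$$1+[ab,\underline w]t=(1+[a,\underline w]t)(1+[b,\underline w]t).$$
By (F5), $[a,\underline w][b,\underline w]=[a,b,\underline w]\rho^{n-1}$. The ideal of relations is therefore the image of
$$K_{n+1}\otimes H\to H,\qquad x\otimes y\mapsto(x\eta t-x\rho^{n-1}t^2)y.$$
Decompose $H$ as in (a), and use
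$$te_j=e_{j+1}+\delta_j\rho^ne_{j+2}.$$
The ideal is then the sum, over $j\ge1$, of the images of the maps
$$K_{nj+1}\to H,\qquad z\mapsto z\eta e_j-z\rho^{n-1}(e_{j+1}+\delta_j\rho^ne_{j+2}).$$
This gives the stated condition.

An operation factors through the quotient by a sum of two subsheaves exactly when it is invariant under translation by each. Since $\ell_\epsilon\equiv\ell$ modulo $\eta$, the assertion about $K_n^M/\ell$ follows.

(c) As a sheaf of sets, $GW$ is a disjoint union of copies of $I$ indexed by the rank. Similarly, $W=I\sqcup(1+I)$.

(d) Take $M=K_m$ or $M=K_m/h\cong I^m$. Map it to $W$, viewed as a graded piece of $K_*[\eta^{-1}]=W[\eta^{\pm1}]$. Identify all graded pieces with $W$ by means of $\eta$. Then $\rho$ acts as $-2$, because $h=2+\eta\rho$ vanishes.

By (b), the images $\bar c_j\in W(k)$ satisfy
$$\bar c_j=(-2)^{n-1}\bigl(\bar c_{j+1}+\delta_j(-2)^n\bar c_{j+2}\bigr)\qquad(j\ge1).$$
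As $n\ge2$, iteration gives $\bar c_j\in\bigcap_i2^iW(k)$. This intersection is zero: in characteristic 2 because $2=0$ in $W(k)$, and otherwise by the Arason–Pfister theorem $\bigcap_iI^i(k)=0$ [La]. Since $I^m\subset W$, the first assertion follows.

For $M=K_m$, (F6) now gives $c_j\in hK_{m-nj}(k)$ for $j\ge1$. Conversely, such coefficients satisfy (b), because $\eta h=\rho h=0$. Finally, $hK_r=0$ for $r<0$. Theorem A gives the formula. ∎

For $n\ge2$, part (d) replaces the second and third rows of Table 1 in the arXiv version of [Wi]. Those rows allow an arbitrary coefficient of $\sigma_1$. For $m=n$ they would make the projection $K_n\to I^n$ and the identity of $K_n$ factor through $K_n^M$, which they do not.

**Remark 6.1 (arbitrary base fields).** The descriptions of operations in Theorems A and D hold over every field $k$.

Let $k_0$ be the prime field, and let $p:\operatorname{Spec}k\to\operatorname{Spec}k_0$ be the structure map. Each source sheaf in those theorems is $p^*A$ for the corresponding sheaf $A$ over $k_0$. Pullback is computed by continuity, both for abelian sheaves and for sheaves of sets.

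If $M$ is strictly $\mathbb A^1$-invariant over $k$, then $Rp_*M$ is $\mathbb A^1$-local. Hence $p_*M$ is strictly $\mathbb A^1$-invariant by (F1). Adjunction gives
$$\operatorname{Op}_k(p^*A,M)=\operatorname{Op}_{k_0}(A,p_*M),\qquad(p_*M)_{-j}(k_0)=M_{-j}(k).$$
Theorem A and Theorem D(a)–(c) over $k$ thus follow from the case of the perfect field $k_0$. The proof of D(d) then applies unchanged.
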